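\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=1in, hmargin=1.25in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\tS{\widetilde{\Sigma}}
\newcommand\cC{\mathcal{C}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\fT{\mathfrak{T}}
\newcommand\Set[2]{\left\{#1 \;\middle|\; #2\right\}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Stab}{Stab}

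\title{Free generating sets for normal subgroups of\\ free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Tomaszewski and Putman found free generating sets for the commutator subgroups of free groups and
surface groups that consist of conjugates of finitely many elements. We extend Putman's formula to
every term of the lower central series. We then characterize the infinite-index normal subgroups of free
groups and closed surface groups that have a free generating set of this kind: they are exactly those
whose quotient is stackable. Along the way, we show that stackability is a quasi-isometry invariant.
\end{abstract}

\section{Introduction}

Let $F_n$ be the free group on $x_1,\ldots,x_n$, and for $g \geq 1$ let
\[\pi_g = \langle x_1,\ldots,x_{2g} \mid [x_1,x_2]\cdots[x_{2g-1},x_{2g}] = 1 \rangle\]
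be the fundamental group of the closed oriented surface of genus $g$. Infinite-index subgroups of these
groups are free, but the free generating sets supplied by covering space theory are usually complicated.
We consider two questions about an infinite-index normal subgroup:
\begin{itemize}
\item If it is a term of the lower central series, is there a closed formula for a free generating set?
\item In general, when is it freely generated by conjugates of finitely many elements?
\end{itemize}

\paragraph{The commutator subgroup.}
Tomaszewski \cite{Tomaszewski} proved that $[F_n,F_n]$ is freely generated by
\begin{equation}
\label{eqn:known}
\Set{[x_i,x_j]^{x_i^{e_i} x_{i+1}^{e_{i+1}} \cdots x_n^{e_n}}}{1 \leq i < j \leq n \text{ and } e_i,\ldots,e_n \in \Z}.
\end{equation}
Putman \cite{Putman} reproved this geometrically. He also showed that if $n=2g$ and the elements with
$(i,j)=(1,2)$ are omitted, then the rest of \eqref{eqn:known} freely generates $[\pi_g,\pi_g]$.

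\paragraph{The lower central series.}
Let $G$ be $F_n$ or $\pi_g$, with $n=2g$ in the second case. Set $\gamma_1(G)=G$ and
$\gamma_{k+1}(G)=[G,\gamma_k(G)]$. The {\em basic commutators} of $G$ are formal expressions
$c_1,c_2,\ldots$, listed in order of nondecreasing weight and defined by the following rules.
\begin{itemize}
\item Those of weight $1$ are $c_i=x_i$ for $1 \leq i \leq n$.
\item Those of weight $w \geq 2$ are the $[c_i,c_j]$ with $\wt(c_i)+\wt(c_j)=w$ and $i<j$, where we also require
$p \leq i$ if $c_j=[c_p,c_q]$. They may be listed in any order.
\item If $G=\pi_g$, we make one exception: $[x_1,x_2]$ is not basic. It is therefore never used to build later
basic commutators.
\end{itemize}
For $F_n$ this is the usual definition \cite{HallBasis}. Our first result is as follows.

\begin{maintheorem}
\label{thm:lcs}
Let $G$ be $F_n$ or $\pi_g$, let $k \geq 2$, and let $c_1,\ldots,c_m$ be the basic commutators of $G$ of weight less than $k$.
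Then $\gamma_k(G)$ is freely generated by
\[\Set{[c_i,c_j]^{c_i^{e_i} c_{i+1}^{e_{i+1}} \cdots c_m^{e_m}}}{\begin{array}{l} 1 \leq i<j \leq m \text{ and } e_i,\ldots,e_m \in \Z,\\ {[c_i,c_j]} \text{ is basic of weight at least } k \end{array}}.\]
\end{maintheorem}

For $k=2$, this is exactly the theorems of Tomaszewski and Putman.

\begin{remark}
Free generators for $\gamma_k(F_n)$ resembling basic commutators go back to work of Ward and Hurley
\cite{Ward, HurleyWard, Hurley}, and our proof is a group version of Lazard's elimination process for free Lie algebras.
The point of Theorem \ref{thm:lcs} is the case of surface groups.
\end{remark}

\paragraph{Arbitrary normal subgroups.}
Let $N \lhd G$ be a free normal subgroup. A {\em bounded basis} for $N$ is a free generating set that is contained in finitely many conjugacy classes of $G$.
Theorem \ref{thm:lcs} provides examples. So does the theorem of Cohen--Lyndon \cite{CohenLyndon} that the normal closure of a nontrivial
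$r \in F_n$ is freely generated by conjugates of $r$. Analogues for small cancellation presentations are in \cite{CohenLyndon, Arenas}.

To see what is behind these results, consider the square grid, which is the Cayley graph of $F_2/[F_2,F_2]$. The vertical lines and the
horizontal axis form a maximal tree. Starting with this tree and working away from the axis, one can add the remaining edges so that each
of them closes up a square. The following definition abstracts this.

\begin{definition}
A {\em ranking} of a connected graph of bounded valence assigns a nonnegative integer to each edge in such a way that
\begin{itemize}
\item the edges of rank $0$ form a maximal tree, and
\item for some constant $\kappa$, the endpoints of every edge of positive rank are joined by a path of length at most $\kappa$ whose edges have smaller rank.
\end{itemize}
The graph is {\em stackable} if it has a ranking. A finitely generated group is {\em stackable} if its Cayley graph
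with respect to some finite generating set is stackable.
\end{definition}

Stackable groups were introduced by Brittenham--Hermiller \cite{BH} in the study of rewriting systems.\footnote{Their definition is
equivalent to the existence of a maximal tree with a bounded flow function \cite[Proposition 1.2]{BHH}. The paths in a ranking
form such a function. Conversely, a bounded flow function gives each directed edge a finite height by K\"onig's lemma, and we rank
an edge by the smaller of its two heights.} Our main theorem says that this condition exactly governs the existence of bounded bases.

\begin{maintheorem}
\label{thm:main}
Let $G$ be a finitely generated free group or the fundamental group of a closed surface, orientable or not, and let $N \lhd G$ have infinite index.
Then $N$ has a bounded basis if and only if $G/N$ is stackable.
\end{maintheorem}

Stackable groups include polycyclic groups, hyperbolic groups, Coxeter groups, fundamental groups of closed geometric $3$-manifolds,
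and all groups with finite complete rewriting systems \cite{BHH}. Thus the kernel of {\em every} surjection from a surface group onto an infinite group on this
list has a bounded basis. In the other direction, Theorem \ref{thm:main} and the Cohen--Lyndon theorem show that finitely generated one-relator groups are stackable.

\begin{remark}
It is easy to see that a ranking of a Cayley graph gives a bounded basis for the fundamental group of that particular graph (Lemma \ref{lem:easy}).
The work lies in reaching all generating sets, in reaching surfaces, and in the converse. The bases we obtain in this generality depend on choices
and are not given by a closed formula.
\end{remark}

\paragraph{Quasi-isometries.}
One step of the proof gives the following.

\begin{maintheorem}
\label{thm:qi}
A finitely generated group that is quasi-isometric to a stackable graph is stackable. In particular, stackability is a quasi-isometry invariant of finitely generated groups.
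\end{maintheorem}

In the setting of Theorem \ref{thm:main}, the existence of a bounded basis therefore depends only on the quasi-isometry type of $G/N$.

\paragraph{Outline.}
Theorem \ref{thm:lcs} is proved in \S\ref{sec:lcs}, which is independent of the later sections. In \S\ref{sec:free} we prove
Theorem \ref{thm:qi} and the case of Theorem \ref{thm:main} where $G$ is free. Surfaces are treated in \S\ref{sec:surf}.

\paragraph{Conventions.}
We write $[x,y]=x^{-1}y^{-1}xy$ and $x^y=y^{-1}xy$. Graphs may have loops and multiple edges. Unless we say otherwise, they
are connected and have bounded valence. When a quantity attached to the members of a family is called {\em bounded},
the bound is uniform over the family.

\section{Lower central series (Theorem \ref{thm:lcs})}
\label{sec:lcs}

The proof removes the $c_i$ one at a time. A single step is described by the following lemma.

\begin{lemma}
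\label{lem:eliminate}
Let $c$ and $y$ be elements of a group such that the $y^{c^e}$ with $e \in \Z$ freely generate a subgroup $K$. Set
$y_0=y$ and $y_{l+1}=[c,y_l]$. Then for each $\ell \geq 0$, the group $K$ is freely generated by
\[\{y_0,\ldots,y_{\ell-1}\} \cup \Set{y_{\ell}^{c^e}}{e \in \Z}.\]
\end{lemma}
\begin{proof}
The free group on symbols $z_e$ with $e \in \Z$ is also freely generated by $z_0$ and the elements $z_{e+1}^{-1}z_e$.
For $z_e=y^{c^e}$ we have $z_{e+1}^{-1}z_e=[c,y]^{c^e}$. This is the case $\ell=1$, and the rest follows by induction.
\end{proof}

The surface relation disappears in the first step.

\begin{lemma}
\label{lem:firststep}
The kernel of the homomorphism $\pi_g \to \Z$ given by the exponent sum of $x_1$ is freely generated by
\[\{x_2\} \cup \Set{x_j^{x_1^e}}{3 \leq j \leq 2g \text{ and } e \in \Z}.\]
\end{lemma}
\begin{proof}
Set $w=[x_3,x_4]\cdots[x_{2g-1},x_{2g}]$, so that the surface relation reads $x_2^{x_1}=x_2w$. By the Reidemeister--Schreier method,
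the kernel has generators $x_j^{x_1^e}$ for $j \geq 2$ and relations
$x_2^{x_1^{e+1}}=x_2^{x_1^e}w^{x_1^e}$. These relations eliminate exactly the generators $x_2^{x_1^e}$ with $e \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lcs}]
For $1 \leq i \leq m+1$, define
\begin{align*}
A_i &= \Set{c_j}{i \leq j \leq m, \text{ and either } \wt(c_j)=1 \text{ or } c_j=[c_p,c_q] \text{ with } p<i},\\
B_i &= \Set{[c_p,c_q]^{c_p^{e_p}\cdots c_{i-1}^{e_{i-1}}}}{\begin{array}{l} p<i,\ p<q \leq m, \text{ and } e_p,\ldots,e_{i-1} \in \Z,\\ {[c_p,c_q]} \text{ is basic of weight at least } k\end{array}}.
\end{align*}
Then $A_{m+1}$ is empty and $B_{m+1}$ is the set in the theorem. We will construct subgroups
\begin{equation}
\label{eqn:series}
G=G_1 \rhd G_2 \rhd \cdots \rhd G_{m+1} \quad \text{with } G_i/G_{i+1} \cong \Z
\end{equation}
such that $G_i$ is freely generated by $A_i \cup B_i$, except when $i=1$ and $G=\pi_g$.

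Suppose that $G_i$ is freely generated by $A_i \cup B_i$, where $i \leq m$ and where $i \geq 2$ if $G=\pi_g$. We have $c_i \in A_i$.
Let $G_{i+1}$ be the kernel of the exponent sum of $c_i$. It is freely generated by the elements $y^{c_i^e}$ with
$y \in (A_i \setminus \{c_i\}) \cup B_i$ and $e \in \Z$. For each $y \in A_i \setminus \{c_i\}$, apply Lemma \ref{lem:eliminate} with $c=c_i$,
taking $\ell$ to be the least integer with $\wt(y_\ell) \geq k$. As $y$ varies, the expressions $y_1,\ldots,y_\ell$ run exactly once through the
basic commutators of the form $[c_i,c_q]$ with $q \leq m$. The resulting free generating set for $G_{i+1}$ is therefore $A_{i+1} \cup B_{i+1}$.

For $F_n$, the induction starts at $i=1$. For $\pi_g$, let $G_2$ be the kernel in Lemma \ref{lem:firststep}, and apply Lemma \ref{lem:eliminate}
in the same way with $c=x_1$ and $y=x_3,\ldots,x_{2g}$. Since $[x_1,x_2]$ is not basic, this gives the free generating set $A_2 \cup B_2$.

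We have $G_{m+1} \subset \gamma_k(G)$, and it remains to prove equality. Let $\phi_w$ be the rank of $\gamma_w(G)/\gamma_{w+1}(G)$. Theorems of
Witt (see \cite[Chapter 5]{MKS}) and Labute \cite{Labute} say that
\[\prod_{w \geq 1}(1-t^w)^{\phi_w}=p(t), \quad \text{where} \quad p(t)=\begin{cases} 1-nt & \text{if } G=F_n,\\ 1-2gt+t^2 & \text{if } G=\pi_g.\end{cases}\]
Set $a_i=\sum_{y \in A_i}t^{\wt(y)}$ and work modulo $t^k$. Then $a_2$ is $(n-1)t/(1-t)$ for $F_n$ and is $t+(2g-2)t/(1-t)$ for $\pi_g$.
In both cases $(1-t)(1-a_2) \equiv p(t)$. For $2 \leq i \leq m$, the construction gives
\[a_{i+1} \equiv \frac{a_i-t^{\wt(c_i)}}{1-t^{\wt(c_i)}}, \quad \text{that is,} \quad 1-a_i \equiv (1-t^{\wt(c_i)})(1-a_{i+1}).\]
As $a_{m+1}=0$, we get $\prod_{i=1}^m(1-t^{\wt(c_i)}) \equiv p(t)$. Hence there are $\phi_w$ basic commutators of each weight $w<k$, and
$G/\gamma_k(G)$ has Hirsch length $m$.

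The image of \eqref{eqn:series} in $G/\gamma_k(G)$ is a subnormal series with $m$ cyclic factors that ends at the trivial group. All these factors
must then be infinite, so $\gamma_k(G) \cap G_i \subset G_{i+1}$ for all $i \leq m$. Thus $\gamma_k(G)=G_{m+1}$.
\end{proof}

\begin{remark}
Putman \cite[\S 1]{Putman} suggests that the conjugates of the surface relator $r=[x_1,x_2]w$ should eliminate the elements of \eqref{eqn:known} with $(i,j)=(1,2)$,
and notes the difficulty of making this rigorous. The above proof does so. Take $G=F_{2g}$ and $k=2$. In the free generating set for $G_2$ we can replace
each $[x_1,x_2]^{x_1^e}$ by $r^{x_1^e}$. Continuing the induction shows that \eqref{eqn:known} still freely generates $[F_{2g},F_{2g}]$ after $[x_1,x_2]$ is replaced by $r$.
\end{remark}

\section{Normal subgroups of free groups}
\label{sec:free}

A {\em bounded basis} for a graph or triangulated surface is a free generating set for its fundamental group whose elements are freely homotopic to closed edge paths
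of bounded length. For the cover of a finite complex corresponding to $N \lhd G$, this is the same as a bounded basis for $N$.

\subsection{Quasi-isometry invariance (Theorem \ref{thm:qi})}

We first record some ways of modifying a stackable graph.

\begin{lemma}
\label{lem:operations}
Let $\Delta$ be a graph with a ranking, and let $T$ be its tree of rank-$0$ edges.
\begin{itemize}
\item[(a)] If $\Delta$ is a subgraph of a graph $\Gamma$ and the inclusion is a quasi-isometry, then $\Gamma$ is stackable.
\item[(b)] Collapsing disjoint subtrees of $T$ of bounded size gives a stackable graph. So does deleting all loops and keeping only one edge from each class of parallel edges.
\item[(c)] If $\Delta$ is infinite, then for each $m \geq 1$ its vertices can be partitioned into subtrees of $T$ of bounded size, each with at least $m$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), join each vertex outside $\Delta$ to a neighbor that is closer to $\Delta$, and give these edges rank $0$. The endpoints of each remaining edge
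of $\Gamma$ are joined by a path of bounded length whose edges are already ranked. Give it a rank larger than theirs.

For (b), keep all ranks as they are, and in each parallel class keep an edge of least rank.

For (c), enumerate a maximal set of vertices whose pairwise distances in $T$ exceed $2m$. Assign each vertex of $T$ to the nearest of these, breaking ties by
the enumeration. Each class spans a subtree that contains a ball of radius $m$ and is contained in a ball of radius $2m$.
\end{proof}

Like Whyte \cite{Whyte}, we will use the marriage theorem to make quasi-isometries injective. M.\ Hall's version \cite{HallMarriage} says that
a family of finite sets has distinct representatives if any $j$ of the sets together contain at least $j$ elements.

\begin{lemma}
\label{lem:marriage}
Let $f\colon X \to X'$ be a map of sets that is at most $M$-to-one. Consider a family of finite sets $S_o \subset X$, each with at least $2M$ elements, such that no point
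lies in more than two of them. Then there are $x_o \in S_o$ such that the $f(x_o)$ are distinct.
\end{lemma}
\begin{proof}
The union of $j$ of the $S_o$ has at least $jM$ elements, so its image has at least $j$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qi}]
Let $f$ be a quasi-isometry from the vertices of a stackable graph $\Delta$ to a finitely generated group $Q$. Finite graphs are stackable, so assume that $Q$ is infinite.
The map $f$ is at most $M$-to-one for some $M$. Apply Lemma \ref{lem:operations}(c) with $m=2M$, collapse the subtrees, and remove loops and repeated edges.
The result is a stackable graph $\Delta'$, and Lemma \ref{lem:marriage} gives an injective quasi-isometry from its vertices to $Q$. This identifies
$\Delta'$ with a subgraph of the Cayley graph of $Q$ with respect to a large enough finite generating set. That Cayley graph is stackable by Lemma \ref{lem:operations}(a).
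\end{proof}

\subsection{From rankings to bounded bases}

\begin{lemma}
\label{lem:easy}
A stackable graph has a bounded basis.
\end{lemma}
\begin{proof}
The tree $T$ of rank-$0$ edges gives a free generating set with one element $g_e$ for each edge $e$ of positive rank. Close up $e$ by a path of length at most $\kappa$
whose edges have smaller rank, and join the resulting loop to the basepoint through $T$. This gives an element $g_ew_e$, where $w_e$ is a word in generators of smaller rank.
By induction on the rank, $g_e \mapsto g_ew_e$ defines an automorphism.
\end{proof}

We want to transfer a bounded basis from a stackable Cayley graph to a given quasi-isometric graph, which might have far fewer edges. The next lemma lets us discard most edges outside the tree.
We use the following theorem of Downarowicz--Huczek--Zhang \cite{DHZ}. If $Q$ is an infinite finitely generated amenable group and $\kappa,\epsilon>0$, then $Q$ can be partitioned into
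sets $P$ of bounded diameter such that at most $\epsilon|P|$ points of each $P$ are within distance $\kappa$ of $Q \setminus P$.

\begin{lemma}
\label{lem:thin}
Let $\Delta$ be a Cayley graph of an infinite group $Q$, equipped with a ranking with tree $T$, and let $m \geq 1$. Then there is a set $Z$ of edges outside $T$ such that
\begin{itemize}
\item $T \cup Z$ is stackable and its inclusion into $\Delta$ is a quasi-isometry, and
\item there are pairwise disjoint $m$-element sets $S_z \subset Q$ for $z \in Z$, with $S_z$ contained in a bounded neighborhood of $z$.
\end{itemize}
\end{lemma}
\begin{proof}
Orient the edges, and let $d$ be the valence of $\Delta$. If $Q$ is not amenable, there is some $r$ such that the $r$-neighborhood of every finite $X \subset Q$ has at least $md|X|$ elements.
Let $Z$ consist of all edges outside $T$. We obtain the $S_z$ by applying the marriage theorem to $m$ copies of the $r$-ball about the initial vertex of each $z$.

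If $Q$ is amenable, choose a partition as above, with $\kappa$ the constant of the ranking and $\epsilon=1/(md)$. Let $Z$ consist of the edges outside $T$ whose initial vertex lies in some $P$ and is within
distance $\kappa$ of $Q \setminus P$. At most $|P|/m$ edges of $Z$ start in $P$, so their sets $S_z$ can be chosen inside $P$.

Consider an edge $e \notin T \cup Z$ that starts in $P$. Its endpoints are joined by a path of length at most $\kappa$ with smaller ranks, and all vertices of this path lie in $P$.
Replace in the same way those edges of the path that are not in $T \cup Z$, and repeat. Ranks decrease and at most $d|P|$ edges start in $P$, so this stops after at most $d|P|$ rounds.
Thus the endpoints of $e$ are joined by a path of bounded length in $T \cup Z$ with smaller ranks. It follows that the inclusion is a quasi-isometry and that the ranking restricts to a ranking of $T \cup Z$.
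\end{proof}

\begin{proposition}
\label{prop:basis}
Let $\Gamma$ be a graph quasi-isometric to an infinite stackable group $Q$. Assume that every vertex of $\Gamma$ is within bounded distance of an embedded cycle of bounded length.
Then $\Gamma$ has a bounded basis.
\end{proposition}
\begin{proof}
Among the cycles in the hypothesis choose a maximal disjoint family, and call one edge of each chosen cycle {\em spare}. Every vertex is within bounded distance of a spare edge.
Deleting the spare edges leaves a connected subgraph $\Gamma_0$ whose inclusion is a quasi-isometry. Let $f$ be a quasi-isometry from $Q$ to the vertices of $\Gamma_0$, and for $q \in Q$ let
$s(q)$ be a spare edge closest to $f(q)$. Choose $M$ such that $f$ and $s$ are at most $M$-to-one.

Apply Lemma \ref{lem:thin} with $m=2M$ to a stackable Cayley graph of $Q$, obtaining $T \cup Z$. Partition $Q$ into subtrees of $T$ of bounded size with at least $2M$ vertices, and collapse them.
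This turns $T \cup Z$ into a stackable graph $\Delta'$. Applying Lemma \ref{lem:marriage} to $f$ and these subtrees gives an injective quasi-isometry from the vertices of $\Delta'$ to those of $\Gamma_0$.
We regard it as an inclusion.

Next, root the image of $T$ in $\Delta'$. Associate to each of its edges the subtree that was collapsed to the endpoint farther from the root, and associate $S_z$ to each $z \in Z$.
A point of $Q$ lies in at most two of these sets. Lemma \ref{lem:marriage}, applied to $s$, therefore assigns distinct spare edges to the edges of $\Delta'$, each at bounded distance from the
endpoints of the edge it is assigned to.

Slide the two ends of each assigned spare edge along bounded paths in $\Gamma_0$ until it has the endpoints of the corresponding edge of $\Delta'$. Slide one end of every other spare edge around its cycle to make it a loop.
The resulting graph $\Gamma'$ is $\Gamma_0 \cup \Delta'$ with at most one loop added at each vertex, and there is a homotopy equivalence $\Gamma' \to \Gamma$ taking edges to paths of bounded length.
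The inclusion $\Delta' \subset \Gamma'$ is a quasi-isometry, so $\Gamma'$ has a bounded basis by Lemmas \ref{lem:operations}(a) and \ref{lem:easy}. Its image is a bounded basis for $\Gamma$.
\end{proof}

\subsection{From bounded bases to rankings}

Call an indexed family of closed edge paths {\em sparse} if the paths have bounded length and each vertex lies on boundedly many of them. No two elements of a free generating set
are conjugate in the group they generate, so the paths representing a bounded basis are distinct and hence form a sparse family. For use in \S\ref{sec:surf}, we do not assume below that the generators are free.
The ranking will record the order of a sequence of Stallings folds \cite{Stallings}.

\begin{proposition}
\label{prop:fold}
Let $\Gamma$ be a graph and let $\{\beta_i\}$ be a sparse family of closed paths in $\Gamma$. Assume that $\pi_1(\Gamma)$ is generated by elements $\alpha_i\beta_i\alpha_i^{-1}$, where $\alpha_i$ is a path from the basepoint to the start of $\beta_i$.
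Then $\Gamma$ is quasi-isometric to a stackable graph.
\end{proposition}
\begin{proof}
We can assume that $\Gamma$ is infinite and that all $\alpha_i$ and $\beta_i$ have positive length. Let $\cP$ be the disjoint union of a subdivided circle for each $\beta_i$ and a single edge for each edge of $\Gamma$.
The natural map $\cP \to \Gamma$ is surjective and has fibers of bounded size. Form $\Delta$ from $\cP$ by joining each pair of distinct vertices with the same image by a {\em vertical} edge.
Then $\Delta$ is connected, has bounded valence, and is quasi-isometric to $\Gamma$. We will construct a ranking of $\Delta$.

Form $Y_0$ by joining a new base vertex to each component of $\cP$ by an arc of positive length; the base vertex has infinite valence. Extend $\cP \to \Gamma$ to $Y_0$, sending the arcs that lead to circles to the paths $\alpha_i$ and the other arcs to any suitable paths.
This map is surjective on $\pi_1$. Perform a sequence of folds $Y_0 \to Y_1 \to \cdots$ over $\Gamma$, each identifying two edges with the same initial vertex and the same image. Since $Y_0$ is countable, we can arrange that
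every pair that can be folded eventually is. The direct limit immerses in $\Gamma$ and is surjective on $\pi_1$, so it embeds. Hence the endpoints of each vertical edge are identified in some $Y_n$.

Let $U_n$ be the image of $\cP$ in $Y_n$. The circles generate $\HH_1(Y_0)$ and folds are surjective on $\HH_1$, so
\begin{equation}
\label{eqn:cycles}
\text{every $1$-cycle in $Y_n$ is supported in $U_n$.}
\end{equation}

Give rank $1$ to one edge of each circle, and rank $0$ to all other edges of $\cP$. A vertical edge gets its rank when its endpoints are first identified. Suppose that the fold $Y_{n-1} \to Y_n$ identifies
distinct vertices $y,y'$ of $U_{n-1}$. Among the vertical edges that join a preimage of $y$ to a preimage of $y'$, choose one and call it $\epsilon_n$. Give it rank $0$ if $y$ and $y'$ lie in different components of $U_{n-1}$,
and rank $2n$ otherwise. Give the others rank $2n+1$.

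An edge of rank $0$ is added exactly when two components of $U_{n-1}$ merge, so these edges form a maximal tree. The endpoints of an edge of rank $1$ are joined by the rest of its circle.
The endpoints of an edge of rank $2n+1$ with $n \geq 1$ are joined by $\epsilon_n$ and at most two vertical edges from earlier stages. Finally, suppose that $\epsilon_n$ has rank $2n$. The two edges $e,e'$ being folded
run from a common vertex to $y$ and $y'$, and they form a cycle with a path in $U_{n-1}$. By \eqref{eqn:cycles} they both lie in $U_{n-1}$, so they are images of edges of $\cP$. Those two edges of $\cP$ and
at most three vertical edges from earlier stages join the endpoints of $\epsilon_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for free groups]
Let $\Gamma$ be the cover of a wedge of circles corresponding to $N$. It is quasi-isometric to $Q=G/N$. If $N$ has a bounded basis, then $Q$ is stackable by Proposition \ref{prop:fold} and Theorem \ref{thm:qi}.
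Conversely, assume that $Q$ is stackable. If $N=1$, the empty set is a bounded basis. Otherwise $\Gamma$ contains an embedded cycle. Its translates pass through all vertices, so Proposition \ref{prop:basis} applies.
\end{proof}

\section{Normal subgroups of surface groups}
\label{sec:surf}

The following notation is fixed for this section:
\begin{itemize}
\item $\Sigma$ is a triangulated closed surface and $G=\pi_1(\Sigma)$.
\item $N \lhd G$ has infinite index and $Q=G/N$.
\item $\tS$ is the corresponding cover with the lifted triangulation. Its $1$-skeleton is quasi-isometric to $Q$.
\end{itemize}
A {\em handle} is a compact oriented surface of genus $1$ with one boundary component. The argument depends on whether $\tS$ contains one.

\subsection{Covers without handles}

Here we use Maskit's planarity theorem \cite{Maskit}. It says that if $\Sigma$ is orientable and $\tS$ is planar, then $N$ is the normal closure in $G$ of positive powers of finitely many disjoint simple closed curves.

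\begin{lemma}
\label{lem:planar}
If $\tS$ contains no handle, then $N$ has a bounded basis and $Q$ is stackable.
\end{lemma}
\begin{proof}
If $\tS$ contained a M\"obius band, it would contain three disjoint translates of it and hence a handle. So $\tS$ is orientable of genus $0$, and thus planar. Using Theorem \ref{thm:qi} to pass to
the orientation double cover if needed, we can assume that $\Sigma$ is orientable. The curves in Maskit's theorem lift to disjoint simple closed curves in $\tS$. Let $\cC$ be the set of lifts that are not nullhomotopic.
Each of them separates $\tS$, and together they normally generate $\pi_1(\tS)$.

Let $D \subset \Sigma$ be a small open disc away from these curves, and let $S$ be either $\tS$ or the preimage of $\Sigma \setminus D$. We claim that $\pi_1(S)$ is freely generated by elements freely homotopic to curves of
$\cC$ or to components of $\partial S$.

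The pieces obtained by cutting $S$ along $\cC$ are arranged in a tree, which we root. Capping off all boundary circles of a piece $R$ gives a simply connected surface, since its fundamental group is a quotient of $\pi_1(\tS)$ in
which all curves of $\cC$ die. So $R$ is a sphere or a plane with a locally finite family of discs removed. In the case of a plane, $\pi_1(R)$ is freely generated by one loop around each boundary circle.
In the case of a sphere, the same holds after omitting any one circle.

If $R$ is not the root, let $c$ be the circle joining it to its parent. Since $c$ is not nullhomotopic, $R$ is not a disc, so we can choose the free generating set for $\pi_1(R)$ to include $c$.
Gluing on $R$ then has the effect of taking the free product with the free group on the other generators. Adding the pieces one at a time, parents first, proves the claim.

For $S=\tS$, the claim gives a bounded basis for $N$. For the other choice of $S$, it gives a bounded basis for the kernel of $\pi_1(\Sigma \setminus D) \to Q$. The group $\pi_1(\Sigma \setminus D)$ is free, so $Q$ is stackable by \S\ref{sec:free}.
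\end{proof}

\subsection{Covers with handles: constructing a bounded basis}

For the rest of the paper's lemmas, assume that $\tS$ contains a handle.

\begin{lemma}
\label{lem:cut}
After subdividing the triangulation of $\Sigma$, the $1$-skeleton of $\tS$ has a connected subgraph $\Gamma$ with the following properties:
\begin{itemize}
\item The inclusion of $\Gamma$ into the $1$-skeleton is a quasi-isometry.
\item $\tS$ is obtained from $\Gamma$ by attaching handles $R_\sigma$, each made of boundedly many triangles, along closed edge paths $\partial\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Subdivide so that some handle in $\tS$ is a subcomplex. Let $U$ be the union of a maximal disjoint family of its translates. Every triangle is at bounded distance from $U$ in the dual graph.
For each triangle outside $U$, choose an edge that it shares with a triangle closer to $U$. Let $\Gamma$ be what remains after removing the interior of $U$, all open triangles, and the chosen open edges.

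Each component of $\tS \setminus \Gamma$ is the interior of a handle $R_\sigma$, formed from a component of $U$ by attaching boundedly many triangles one at a time along single edges. A path through $R_\sigma$ between two vertices of its
boundary can be replaced by a path of bounded length along $\partial\sigma$. So $\Gamma$ is connected and its inclusion is a quasi-isometry.
\end{proof}

Call distinct $\sigma$ and $\tau$ {\em adjacent} if $R_\sigma$ and $R_\tau$ lie on the two sides of an edge of $\Gamma$. Such an edge occurs exactly once in $\partial\sigma$.
Adjacency defines an infinite connected locally finite graph. In particular, each $\partial\sigma$ is nontrivial in $\HH_1(\Gamma)$.

The usual way to find a spine of a noncompact surface is to delete edges along paths running to infinity, but this can distort distances badly. We will use the handles to replace each deleted edge.

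\begin{lemma}
\label{lem:spine}
If $Q$ is stackable, then $N$ has a bounded basis.
\end{lemma}
\begin{proof}
Choose a rooted maximal tree in the adjacency graph. If $\sigma$ has infinitely many descendants, let $\sigma^+$ be a child with infinitely many descendants. Otherwise, let $\sigma^+$ be the parent of $\sigma$.
A sequence $\sigma_1,\sigma_2,\ldots$ with $\sigma_{i+1}^+=\sigma_i$ first moves toward the root and then moves down a finite subtree, so it is finite. By K\"onig's lemma, there is a maximal length $h(\sigma)$ of such a sequence starting at $\sigma$.

Let $e_\sigma$ be an edge of $\Gamma$ between $R_\sigma$ and $R_{\sigma^+}$. These edges are distinct. Orient $e_\sigma$ and choose the starting point of $\partial\sigma$ so that $\partial\sigma=e_\sigma u_\sigma$.
If $e_\tau$ occurs in $u_\sigma$, then $\tau^+=\sigma$, and so $h(\tau)<h(\sigma)$.

Choose free generators $a_\sigma,b_\sigma$ for $\pi_1(R_\sigma)$, based at this starting point, whose commutator $[a_\sigma,b_\sigma]$ is the boundary. The $R_\sigma$ have finitely many combinatorial types, so these loops can be taken to have bounded length.
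Then $\tS$ is homotopy equivalent to the complex obtained from $\Gamma$ by adding loops $a_\sigma,b_\sigma$ and $2$-cells with boundaries
\[b_\sigma^{-1}a_\sigma^{-1}b_\sigma a_\sigma e_\sigma u_\sigma.\]
Slide the terminal end of $a_\sigma$ along $e_\sigma$, replacing $a_\sigma$ by an edge $f_\sigma=a_\sigma e_\sigma$ parallel to $e_\sigma$. The boundary of the $2$-cell becomes
\[b_\sigma^{-1}e_\sigma f_\sigma^{-1}b_\sigma f_\sigma u_\sigma,\]
which still contains $e_\sigma$ exactly once.

Let $\Gamma'$ be the $1$-skeleton with the edges $e_\sigma$ removed. The whole complex is built from $\Gamma'$ by adding each $e_\sigma$ together with its $2$-cell, in order of increasing $h(\sigma)$. None of these
steps changes the fundamental group. We thus have a map $\Gamma' \to \tS$ that is an isomorphism on $\pi_1$ and takes edges to paths of bounded length. As $f_\sigma$ is parallel to $e_\sigma$, the graph $\Gamma'$ is isomorphic to $\Gamma$ with the loops $b_\sigma$ added.
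It is therefore quasi-isometric to $Q$, and every vertex is within bounded distance of a loop. Proposition \ref{prop:basis} gives a bounded basis for $\Gamma'$, and hence one for $\tS$.
\end{proof}

\subsection{Covers with handles: the converse}

Given a bounded basis for $N$, we will extract generators for $\pi_1(\Gamma)$ to which Proposition \ref{prop:fold} applies. The method is folding for trees of groups, as in \cite{BestvinaFeighn}.
The following observation ensures that the handles create no new generators.

\begin{lemma}
\label{lem:boundary}
Let $R$ be a handle and let $\widehat{R}$ be a connected cover of it. Let $\delta_1,\ldots,\delta_s$ be distinct boundary components of $\widehat{R}$, and let $E_j \subset \pi_1(\delta_j)$ be subgroups that together normally generate $\pi_1(\widehat{R})$.
Then $E_j=\pi_1(\delta_j)$ for all $j$.
\end{lemma}
\begin{proof}
The group $\pi_1(\widehat{R})$ lies in the commutator subgroup of $\pi_1(R)$, so $\widehat{R}$ is noncompact. Hence $\HH_2(\widehat{R},\partial\widehat{R})=0$, and $\bigoplus_j \HH_1(\delta_j)$ injects into $\HH_1(\widehat{R})$.
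Its subgroup $\bigoplus_j E_j$ surjects onto $\HH_1(\widehat{R})$, so the two sums are equal.
\end{proof}

\begin{lemma}
\label{lem:converse}
If $N$ has a bounded basis, then $Q$ is stackable.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cut}, the group $N$ is obtained by amalgamating $\pi_1(\Gamma)$ with each $\pi_1(R_\sigma)$ along the infinite cyclic group generated by $\partial\sigma$. Let $\cT$ be the Bass--Serre tree, and let $v_0$ be the vertex
corresponding to $\pi_1(\Gamma)$. Call the translates of $v_0$ {\em central} vertices and the other vertices {\em handle} vertices. We denote them by $v$ and $w$, respectively. An element of $\Stab(v)$ determines a free homotopy class of loops in $\Gamma$.

\medskip\noindent{\em Step 1: generators that fix vertices.}
Represent a basis element by a closed edge path $\beta$ of bounded length starting in $\Gamma$. Each passage of $\beta$ through a handle is homotopic to a loop in that handle followed by a path along its boundary. So $\beta$ is homotopic to
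$\eta_0\lambda_1\eta_1\cdots\lambda_s\eta_s$, where $\eta_0\cdots\eta_s$ is a closed path of bounded length in $\Gamma$, the number $s$ is bounded, and $\lambda_j$ is a loop in a handle $R_{\sigma_j}$ met by $\beta$.
The basis element thus lies in the group generated by one conjugate of $\eta_0\cdots\eta_s$ and one conjugate of $\pi_1(R_{\sigma_j})$ for each $j$.

Doing this for all basis elements, we find that $N$ is generated by a countable list of {\em items} of two kinds:
\begin{itemize}
\item[(a)] an element $h \in \Stab(v)$ for a central vertex $v$;
\item[(b)] a generator $h$ of $\Stab(vw)$ for an edge $vw$, together with the whole group $\Stab(w)$.
\end{itemize}
The elements $h$ are represented in $\Gamma$ by the paths $\eta_0\cdots\eta_s$ and $\partial\sigma_j$. These form a sparse family, since the paths $\beta$ do. By Proposition \ref{prop:fold} and Theorem \ref{thm:qi}, it suffices to generate
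$\Stab(v_0)$ by elements representing these paths, using each item at most once.

\medskip\noindent{\em Step 2: configurations.}
A {\em configuration} consists of a finite subtree $\fT \subset \cT$ containing $v_0$, a finite list of {\em labels} in $\Stab(v)$ for each central vertex $v \in \fT$, and a subgroup $G_w \subset \Stab(w)$ for each handle vertex $w \in \fT$.
Let $G_v$ be the group generated by the labels at $v$, and for an edge $vw$ of $\fT$ set $E_{vw}=G_v \cap \Stab(vw)$. We require each handle vertex $w \in \fT$ to satisfy one of the following:
\begin{itemize}
\item[(I)] $G_w=\Stab(w)$, and $E_{vw}=\Stab(vw)$ for some edge $vw$ of $\fT$.
\item[(II)] The groups $E_{vw}$ lie in $G_w$ and normally generate it.
\end{itemize}
We start with $\fT=\{v_0\}$ and no labels, and use two operations.

To {\em insert} an item, enlarge $\fT$ to contain its vertex or edge, putting no labels and trivial groups at new vertices. Add $h$ as a label at $v$, and for an item of kind (b) set $G_w=\Stab(w)$.
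Finally, enlarge the group at each handle vertex by the adjacent groups $E_{vw}$. The result is a configuration.

A {\em fold} is possible if $\fT$ has distinct edges $e,e'$ at a vertex $x$ such that $ge'=e$ for some $g \in G_x$. Exchanging $e$ and $e'$ if needed, assume that $e'$ does not lead from $x$ toward $v_0$.
Replace $e'$ and the part of $\fT$ beyond it by their translates under $g$, conjugating the labels and groups beyond $e'$ by $g$. Where two vertices come to coincide, combine their lists of labels or take the group generated by their groups.
Then enlarge each $G_w$ by the new groups $E_{vw}$.

We check that the result is a configuration. It is enough to see that each old edge group at a handle vertex, once moved along with that vertex, lies in a new edge group up to conjugation in the new $G_w$.
This is clear for all edges other than $e'$. If $x$ is central, it holds for $e'$ because $gG_xg^{-1}=G_x$. If $x$ is a handle vertex, it holds because $g \in G_x$ conjugates the old group of $e'$ into the new group of $e$.
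So (I) is preserved, and (II) is preserved unless the vertex merges with one satisfying (I).

A fold decreases the number of edges of $\fT$. It does not change the group generated by all the vertex groups or the free homotopy class of any label, and it does not move the labels at $v_0$.

\medskip\noindent{\em Step 3: configurations without folds.}
Suppose that no fold is possible, and let $H \subset N$ be generated by the vertex groups. We claim that
\begin{equation}
\label{eqn:stab}
H \cap \Stab(v_0)=G_{v_0}.
\end{equation}
First, we have $G_w \cap \Stab(vw)=E_{vw}$ for every edge $vw$ of $\fT$. In case (I), the group $G_w$ is transitive on the edges of $\cT$ at $w$. So $\fT$ has only one edge at $w$, and the equality is part of (I).
In case (II), the edges of $\fT$ at $w$ lie in distinct $G_w$-orbits. They thus correspond to distinct boundary components of the cover of the handle defined by $G_w$, and the fundamental groups of these components are the groups $G_w \cap \Stab(vw)$.
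The equality now follows from Lemma \ref{lem:boundary}.

The groups $G_x$ and $E_{vw}$ make $\fT$ into a tree of groups. Its fundamental group surjects onto $H$, and its Bass--Serre tree maps equivariantly to $\cT$. By the above equality and the absence of folds, this map is locally injective, and hence injective.
An element of $H$ fixing $v_0$ therefore comes from an element fixing the corresponding vertex of that Bass--Serre tree. This proves \eqref{eqn:stab}.

\medskip
Now insert the items one at a time, folding as long as possible after each insertion. Every element of $\Stab(v_0)$ eventually lies in $H$, so by \eqref{eqn:stab} it is a word in the labels at $v_0$.
These labels are never moved again, and each item produces only one label. This is the generating set required in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for surface groups]
If $\tS$ contains no handle, then both conditions in the theorem hold by Lemma \ref{lem:planar}. If it contains a handle, then they are equivalent by Lemmas \ref{lem:spine} and \ref{lem:converse}.
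\end{proof}

\end{document}
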